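\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}_{\leq N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Inner}[1]{\langle #1\,\cdot,\cdot\rangle}

\begin{document}

\title{Rescaling and Riemannian Bergman Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low Laplace eigenspaces of a closed Riemannian manifold map it into Euclidean space, and the resulting pullback metrics are called Riemannian Bergman metrics. Potash found the asymptotics of the Bergman metrics attached to an order zero pseudodifferential operator, and deduced that every Riemannian metric is a uniform limit of Bergman metrics. We give a short proof of these results. It consists of a change of variables, Chebyshev's inequality, and a density argument in a Sobolev space. No parametrix, Tauberian theorem or form of Weyl's law is used.
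\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $(M,g_0)$ be a closed Riemannian manifold. Each basis for the sum of its first $N$ Laplace eigenspaces is a map from $M$ to a Euclidean space, and so pulls the Euclidean metric back to $M$. Potash \cite{Potash} showed that these pullbacks approximate every element of $\Met(M)$, the space of smooth Riemannian metrics on $M$. This parallels Tian's theorem \cite{Tian} in K\"ahler geometry. The analytic content is a limit formula, Theorem \ref{LimitThm} below, and our purpose is to prove that formula simply.

The idea is to read a Bergman metric at a point $x$ as a quadratic form evaluated on a single function, the spectral projection of a derivative of the delta function at $x$. After magnification to the scale of the wavelength, this function converges \emph{in norm} to its Euclidean counterpart. The formula can then be read off from the principal symbol.

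\subsection{Setup}
Write $n=\dim M$ and let $\Delta\geq 0$ be the Laplacian of $g_0$. Choose an orthonormal basis of $L^2(M,dV_{g_0})$ made of real eigenfunctions, $\Delta\phi_j=\lambda_j^2\phi_j$, and list the distinct values of $\lambda_j$ as $\mu_0<\mu_1<\cdots$. The span of the $\phi_j$ with $\lambda_j\leq\mu_N$ is denoted $\HH$, and the orthogonal projection onto it is $\Pi_{\leq N}$. Scalars are complex except when we speak of bases or inner products for $\HH$. Unmarked norms and inner products of functions are those of $L^2$. The cosphere $S^*_xM$, its measure $dS_{g_0}$, and the Lebesgue measure $d\xi$ on $T^*_xM$ all refer to $g_0$.

On $\R^n$ we put $\hat f(\xi)=\int e^{-iz\cdot\xi}f(z)\,dz$ and $\|f\|_{H^s}^2=(2\pi)^{-n}\int(1+|\xi|^2)^s|\hat f|^2\,d\xi$. Principal symbols are homogeneous functions on $T^*M\setminus 0$. We take two textbook facts for granted.

\smallskip
\noindent\emph{Local symbols} (\cite{Hormander3}, Section 18.1). Let $A$ be a pseudodifferential operator of order $m\geq0$ with principal symbol $a$, and let $\chi$ be a smooth function with compact support in a chart. Then for Schwartz functions $w$,
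\begin{equation}\label{SymbolEq}
(\chi A\chi w)(y)=(2\pi)^{-n}\int e^{iy\cdot\eta}p(y,\eta)\hat w(\eta)\,d\eta,
\end{equation}
where $|p|\leq C(1+|\eta|)^m$, and $|p-\chi^2a|\leq C|\eta|^{m-1}$ for $|\eta|\geq1$. If $m=0$ then $A$ is bounded on $L^2$. For an integer $r\geq0$, the operator $\Delta^r$ has order $2r$ and principal symbol $\|\xi\|_{g_0}^{2r}$.

\smallskip
\noindent\emph{The elliptic estimate} (\cite{Taylor}, Chapter 5). For $\psi\in C^\infty(M)$,
\begin{equation}\label{EllipticEq}
\|\psi\|_{H^{2n}(M)}\leq C\|(1+\Delta)^n\psi\|.
\end{equation}

\subsection{Riemannian Bergman Metrics}
Following \cite{Potash}, let $\B_N$ be the set of tensors $\Psi^*g_E$, where $g_E$ is the Euclidean metric and $\Psi$ runs over the real bases of $\HH$. For an operator $B$ on $L^2(M)$ put
\begin{equation}\label{ENDef}
\E_N(\Inner{B})=\sum_{\lambda_j,\lambda_{j'}\leq\mu_N}\langle B\phi_j,\phi_{j'}\rangle\,d\phi_j\otimes d\phi_{j'}.
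\end{equation}
Suppose that $\Inner{B}$ restricts to a real inner product on $\HH$, which we identify with its dual by means of $L^2$. Then the matrix $(\langle B\phi_j,\phi_{j'}\rangle)$ has a positive symmetric square root. Applying this root to $(\phi_j)$ gives a basis $\Psi$ with $\Psi^*g_E=\E_N(\Inner{B})$, so the tensor (\ref{ENDef}) lies in $\B_N$.

\subsection{Previous Results}
For $B=I$, Zelditch \cite{Zelditch} proved that
\begin{equation}\label{ZelditchEq}
\E_N(\langle\cdot,\cdot\rangle)=c_n\mu_N^{n+2}g_0+O(\mu_N^{n+1}),\qquad c_n=\frac{\Vol(S^{n-1})}{n(n+2)(2\pi)^n}.
\end{equation}
Potash treated general $B$ in three stages. A smoothed version of $\Pi_{\leq N}B$ is first computed from H\"ormander's wave parametrix \cite{Hormander68} by stationary phase. A Fourier Tauberian theorem then removes the smoothing. Finally $\Pi_{\leq N}B$ is compared with $\Pi_{\leq N}B\Pi_{\leq N}$ by a pointwise version of the commutator argument of Widom \cite{Widom} and Guillemin \cite{Guillemin}, which needs gradient bounds in short spectral windows. We know of no other proof in the literature. None of these stages occurs below.

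\subsection{Summary of Results}
The first statement is Theorem A of \cite{Potash}. There $B$ is assumed symmetric and positive-definite; the proof here does not need either hypothesis.

\begin{mainthm}\label{LimitThm}
Let $B$ be a pseudodifferential operator of order zero with principal symbol $b$. Then as $N\to\infty$, uniformly in $x\in M$,
\[
\E_N(\Inner{B})(x)=\frac{\mu_N^{n+2}}{(2\pi)^n(n+2)}\int_{S^*_xM}b(x,\xi)\,\xi\otimes\xi\ dS_{g_0}(\xi)+o(\mu_N^{n+2}).
\]
\end{mainthm}

The second is Potash's inversion formula.

\begin{mainthm}\label{InverseThm}
Let $g\in\Met(M)$, and suppose that the principal symbol of $B$ is given on $S^*M$ by
\[
b_g(x,\xi)=\frac{dV_{g_0}}{dV_g}(x)\,\|\xi\|_g^{-n-2}.
\]
Then $\E_N(\Inner{B})=c_n\mu_N^{n+2}g+o(\mu_N^{n+2})$ uniformly on $M$.
\end{mainthm}

The constant in Theorem \ref{InverseThm} is printed differently in the arXiv version of \cite{Potash}. The case $B=I$ and (\ref{ZelditchEq}) show that it must be $c_n$. The density of Bergman metrics follows as Corollary \ref{DensityCor}. We do not revisit the further results of \cite{Potash} on the induced metric on $\Met(M)$ and on the round sphere, and our method does not give the sharper remainder in the special case (\ref{ZelditchEq}).

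\subsection{Analogy and Motivation}
Each device we use has a history. Comparison with the operator whose coefficients are frozen at a point goes back to Carleman and G\aa rding \cite{Garding}, who combined it with Tauberian theorems. Recovering a principal symbol from concentrated test functions, as in Lemma \ref{SymbolLem}, is a standard technique. Proposition \ref{ProjectionProp} is modelled on the classical principle that convergence of self-adjoint operators on a core forces strong convergence of spectral projections (\cite{ReedSimon}, Theorems VIII.24 and VIII.25), and its second step is Chebyshev's method of moments.

The closest arguments that we know are in complex geometry. There, leading terms of Bergman and spectral kernels are obtained from rescaling and elliptic estimates; see Berman \cite{Berman}, Chiang \cite{Chiang}, and Tsai \cite{Tsai}. What we add is the observation that, for the Laplacian, norm convergence of the rescaled projection holds on a Sobolev space large enough to contain the derivatives of $\delta$. This handles the sharp spectral cutoff, the evaluation at a point, and both projections in $\Pi_{\leq N}B\Pi_{\leq N}$ at once.

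\subsection{Outline}
The rescaling operator is introduced in \S\ref{TSection} and compared with the spectral projection in \S\ref{ProjectionSection}. Theorem \ref{LimitThm} is deduced in \S\ref{BergmanSection}. Theorem \ref{InverseThm} and the density statement occupy \S\ref{HilbSection}.

\section{The operator $T$}\label{TSection}
Fix sequences $N_\nu\to\infty$ and $x_\nu\to x_0\in M$. We suppress the index $\nu$ and write
\[
N=N_\nu,\qquad x=x_\nu,\qquad h=1/\mu_N,\qquad \Pi=\Pi_{\leq N}.
\]
Thus $\Pi$ is the spectral projection of $h^2\Delta$ for the interval $[0,1]$. Limits are taken as $\nu\to\infty$, and constants $C$ do not depend on $\nu$.

Choose coordinates $y$ centered at $x_0$ in which $g_0(x_0)$ is the identity matrix and $dV_{g_0}=dy$. (Given normal coordinates with $dV_{g_0}=\rho\,dy$, replace $y_1$ by $\int_0^{y_1}\rho(t,y_2,\ldots,y_n)\,dt$.) Let $0\leq\chi\leq1$ be smooth, compactly supported in the chart, and equal to $1$ near $x_0$. After discarding finitely many terms, $h\leq1$ and $\chi=1$ near $x$.

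Define $T:L^2(\R^n)\to L^2(M)$, with adjoint $T^*$, by
\[
Tf(y)=h^{-n/2}\chi(y)f\Big(\frac{y-x}{h}\Big),\qquad T^*\psi(z)=h^{n/2}(\chi\psi)(x+hz).
\]
Both have norm at most $1$.

\begin{lem}\label{SymbolLem}
Let $A$ have order $m\geq0$ and principal symbol $a$. For Schwartz functions $u,v$,
\[
h^m\langle ATu,Tv\rangle\longrightarrow(2\pi)^{-n}\int a(x_0,\xi)\,\hat u(\xi)\,\overline{\hat v(\xi)}\,d\xi.
\]
When $m=0$ this holds for all $u,v\in L^2(\R^n)$.
\end{lem}

\begin{proof}
Apply (\ref{SymbolEq}) to $w(y)=h^{-n/2}u((y-x)/h)$, for which $\hat w(\eta)=h^{n/2}e^{-ix\cdot\eta}\hat u(h\eta)$. The substitution $y=x+hz$, $\eta=\xi/h$ gives
\[
h^m\langle ATu,Tv\rangle=(2\pi)^{-n}\iint e^{iz\cdot\xi}\,h^mp(x+hz,\xi/h)\,\hat u(\xi)\,\overline{v(z)}\,d\xi\,dz.
\]
The factor $h^mp(x+hz,\xi/h)$ is bounded by $C(1+|\xi|)^m$ and tends to $a(x_0,\xi)$ for $\xi\neq0$. Dominated convergence gives the limit. When $m=0$ both sides are uniformly bounded forms on $L^2$, so the limit extends by density.
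\end{proof}

\section{Asymptotic Projection}\label{ProjectionSection}
The Euclidean counterpart of $\Pi$ is the operator $P$ given by $\widehat{Pf}=\mathbf 1_{\{|\xi|\leq1\}}\hat f$. Since $T^*\phi_j\in C_c^\infty(\R^n)$, the formula
\begin{equation}\label{PiTEq}
\Pi Tf=\sum_{\lambda_j\leq\mu_N}\langle f,T^*\phi_j\rangle\,\phi_j
\end{equation}
defines $\Pi Tf$ for every distribution $f$.

\begin{prop}\label{ProjectionProp}
For every $f\in H^{-2n}(\R^n)$ we have $\|\Pi Tf-TPf\|\to0$.
\end{prop}

\begin{proof}
\emph{Step 1: the operators $\Pi T,\,TP:H^{-2n}(\R^n)\to L^2(M)$ are uniformly bounded.}
Clearly $\|TPf\|\leq\|Pf\|\leq2^n\|f\|_{H^{-2n}}$. For $\psi\in\HH$ and $|\alpha|=2n$, the estimate (\ref{EllipticEq}) gives
\[
\|\partial^\alpha T^*\psi\|=h^{2n}\|\partial^\alpha(\chi\psi)\|\leq Ch^{2n}(1+h^{-2})^n\|\psi\|\leq 2^nC\|\psi\|.
\]
As $\|T^*\psi\|\leq\|\psi\|$ too, we get $\|T^*\psi\|_{H^{2n}}\leq C\|\psi\|$. Hence
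\[
|\langle\Pi Tf,\psi\rangle|=|\langle f,T^*\psi\rangle|\leq C\|f\|_{H^{-2n}}\|\psi\|,
\]
and taking $\psi=\Pi Tf$ proves the bound.

\smallskip
\emph{Step 2: convergence on a dense subspace.}
The unit sphere has measure zero, so the functions $f$ with $\hat f\in C_c^\infty(\{|\xi|\neq1\})$ are dense in $H^{-2n}$. By Step 1 and linearity it is enough to treat two cases.
\begin{itemize}
\item[(i)] $\hat f\in C_c^\infty(\{|\xi|^2<1\})$. Then $Pf=f$, and $\Pi Tf-TPf=-(I-\Pi)Tf$. Put $q(t)=t$, so that $q\geq1$ on $(1,\infty)$.
\item[(ii)] $\hat f\in C_c^\infty(\{1<|\xi|^2<R\})$ for some $R>1$. Then $Pf=0$, and $\Pi Tf-TPf=\Pi Tf$. Put $q(t)=(R-t)/(R-1)$, so that $q\geq1$ on $[0,1]$.
\end{itemize}
In either case $\Pi Tf-TPf$ is, up to sign, a part of the eigenfunction expansion of $Tf$ in which every term has $q(h^2\lambda_j^2)\geq1$. So for each integer $r\geq1$,
\[
\|\Pi Tf-TPf\|^2\leq\sum_jq(h^2\lambda_j^2)^{2r}|\langle Tf,\phi_j\rangle|^2=\langle q(h^2\Delta)^{2r}Tf,Tf\rangle.
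\]
Expand the polynomial $q^{2r}$ and apply Lemma \ref{SymbolLem} to each power of $\Delta$. This yields
\[
\limsup_{\nu\to\infty}\|\Pi Tf-TPf\|^2\leq(2\pi)^{-n}\int q(|\xi|^2)^{2r}|\hat f(\xi)|^2\,d\xi.
\]
In either case $0\leq q(|\xi|^2)<1$ on the support of $\hat f$, so the right side tends to $0$ as $r\to\infty$.
\end{proof}

\section{Bergman Asymptotics}\label{BergmanSection}
In polar coordinates, Theorem \ref{LimitThm} is the assertion that $\mu_N^{-n-2}\E_N(\Inner{B})$ converges uniformly to the continuous tensor field
\[
L(x)=(2\pi)^{-n}\int_{\|\xi\|_{g_0}\leq1}b(x,\xi)\,\xi\otimes\xi\ d\xi.
\]

\begin{proof}[Proof of Theorem \ref{LimitThm}]
Since $M$ is compact and $L$ is continuous, it suffices to show that along any sequences $N\to\infty$ and $x\to x_0$ as in \S\ref{TSection}, the components of $h^{n+2}\E_N(\Inner{B})(x)$ tend to those of $L(x_0)$.

Let $f_k=-\partial_k\delta$ for $1\leq k\leq n$. Then $\hat f_k=-i\xi_k$, so $f_k\in H^{-2n}(\R^n)$. By (\ref{PiTEq}),
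\[
\Pi Tf_k=h^{n/2+1}\sum_{\lambda_j\leq\mu_N}\partial_k\phi_j(x)\,\phi_j.
\]
We compare this with (\ref{ENDef}), then use Proposition \ref{ProjectionProp} and the boundedness of $B$, and lastly apply Lemma \ref{SymbolLem} to $Pf_k,Pf_l\in L^2$:
\begin{align*}
h^{n+2}\E_N(\Inner{B})(x)(\partial_k,\partial_l)&=\langle B\,\Pi Tf_k,\Pi Tf_l\rangle\\
&=\langle B\,TPf_k,TPf_l\rangle+o(1)\\
&=(2\pi)^{-n}\int_{|\xi|\leq1}b(x_0,\xi)\,\xi_k\xi_l\,d\xi+o(1).
\end{align*}
The leading term is $L(x_0)(\partial_k,\partial_l)$.
\end{proof}

For $B=I$ the limit is positive-definite. So for large $N$ every basis of $\HH$ is an immersion, and the elements of $\B_N$ are indeed Riemannian metrics.

\section{The Hilb Map}\label{HilbSection}

\begin{proof}[Proof of Theorem \ref{InverseThm}]
Fix $x$. For $\omega\in S^*_xM$, the ray $\{t\omega : t\geq0\}$ leaves the unit ball of $g$ at $t=\|\omega\|_g^{-1}$. Polar coordinates therefore give
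\[
\frac1{n+2}\int_{S^*_xM}b_g(x,\omega)\,\omega\otimes\omega\ dS_{g_0}(\omega)=\int_{\|\xi\|_g\leq1}\xi\otimes\xi\ \frac{dV_{g_0}}{dV_g}\,d\xi.
\]
The measure $\frac{dV_{g_0}}{dV_g}\,d\xi$ is the Lebesgue measure that $g$ induces on $T_x^*M$. In a $g$-orthonormal basis the right side thus has components
\[
\int_{|\xi|\leq1}\xi_k\xi_l\,d\xi=\frac{\Vol(S^{n-1})}{n(n+2)}\,\delta_{kl},
\]
so it equals $(2\pi)^nc_n\,g(x)$. Now apply Theorem \ref{LimitThm}.
\end{proof}

To obtain actual Bergman metrics we need an operator $B_g$ with symbol $b_g$ that is real, symmetric and positive-definite. Any such operator will do, and one is built as follows. Take $0<\varepsilon<\min b_g$, and let $Q$ have order zero and principal symbol $\sqrt{b_g-\varepsilon}$. This symbol is real and even in $\xi$, so it is unchanged when $Q$ is replaced by the real operator $u\mapsto\frac12(Qu+\overline{Q\bar u})$. After that replacement set $B_g=Q^*Q+\varepsilon I$, and define an inner product on $\HH$ by
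\[
\Hilb_N(g)=c_n^{-1}\mu_N^{-n-2}\Inner{B_g}.
\]

\begin{cor}\label{DensityCor}
For each $g\in\Met(M)$, the Bergman metrics $\E_N\circ\Hilb_N(g)\in\B_N$ converge uniformly to $g$. In particular $\Met(M)$ lies in the $C^0$ closure of $\bigcup_N\B_N$.
\end{cor}

\begin{proof}
The tensor (\ref{ENDef}) is linear in $B$, so this is Theorem \ref{InverseThm} for $B=B_g$.
\end{proof}

\end{document}
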